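\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}

\begin{document}

\title[Ideal polygons and spanning sets]{Ideal polygons and spanning
sets for cusp forms on complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a lattice in $SU(n,1)$. We give a short proof of the
theorem of Foth and Katok that the relative Poincar\'e series of the
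loxodromic elements of $\G$ span the spaces of holomorphic cusp forms.
For $n\ge2$ the definition of the series needs a factor accounting for
holonomy; with this factor, one series for each element suffices. We
show that if the periods of a cusp form vanish, then so does the
alternating sum of its integrals over the sides of an ideal polygon.
Averaged over the rotations of one explicit polygon, this sum recovers
the value of the form at the center.
\end{abstract}

\maketitle

\section*{Introduction}

Let $SU(n,1)$ act on the unit ball $B^n\subset\C^n$, and let $\G$ be a
lattice in it. For an integer $N\ge n+1$, denote by $S_{2N}(\G)$ the
space of holomorphic cusp forms of weight $2N$ (see \S\ref{defs}; in
the notation of \cite{FK}, $N=(n+1)\kappa$). Each closed geodesic in
$\G\backslash B^n$ gives rise to a cusp form, as follows. A loxodromic
element $\g\in\G$ has two eigenvectors $X,Y$ which are null for the
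Hermitian form $\la\,,\,\ra$ of signature $(n,1)$:
\begin{equation}\label{lox}
\g X=\lm X,\qquad \g Y=\bar\lm^{-1}Y,\qquad
\lm=e^{\ell+i\theta},\quad \ell>0 .
\end{equation}
Define the \emph{frequency} $\nu$ of $\g$ by
\begin{equation}\label{freq}
\nu\ell\equiv 2N\theta \pmod{2\pi},\qquad -\pi<\nu\ell\le\pi ,
\end{equation}
and form the relative Poincar\'e series
\begin{equation}\label{series}
\Theta_\g=\sum_{\sigma\in\la\g\ra\backslash\G}q_\g|\sigma,\qquad
q_\g(z)=\frac1{(\la z,X\ra\la z,Y\ra)^N}
\left(\frac{\la z,Y\ra}{\la z,X\ra}\right)^{i\nu/2}.
\end{equation}
Our purpose is to give a short proof of the following result.

\begin{theorem}\label{main}
For every lattice $\G\subset SU(n,1)$ and every integer $N\ge n+1$,
the space $S_{2N}(\G)$ is spanned by the series $\Theta_\g$, where
$\g$ runs over the loxodromic elements of $\G$.
\end{theorem}

This is the main theorem of Foth and Katok \cite{FK}, with one
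necessary correction: the last factor of $q_\g$ is absent from their
definition (\S6.3 of the arXiv version). The function
$(\la z,X\ra\la z,Y\ra)^{-N}$ is multiplied by $e^{-2Ni\theta}$ under
$|\g$, so their series is well defined exactly when $\nu=0$, and then
it is $\Theta_\g$. This is always so for $n=1$. For $n\ge2$ one cannot
simply discard the elements with $\nu\neq0$. Indeed, in an arithmetic
lattice of the second type in $SU(2,1)$ the angle $\theta$ is never a
rational multiple of $\pi$ (\cite{DMPV} Prop.~3.1), so no element
would remain.

The case $n=1$ is due to S.~Katok \cite{K1}; for a homological
approach to it see Goldman and Millson \cite{GM}. In higher dimensions
the holonomy was taken into account in \cite{K2}, with its appendix by
Foth and Katok, and by Knevel \cite{Kn}. In these papers a closed
geodesic contributes a number of series which grows linearly with its
length. The method of \cite{FK}, \cite{K2} and \cite{Kn} is to solve a
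cohomological equation for the frame flow, using a dense orbit and the
Anosov Closing Lemma. In \cite{FK} the solution is then shown to be
square integrable by an analysis at the cusps, and the proof ends with
the harmonic analysis of Guillemin and Kazhdan \cite{GK}.

None of these steps is needed here. Let $f$ be a cusp form whose
periods vanish. The periods over the elements $\g_0^p\delta$,
$p\to\infty$, show that the regularized integrals of $f$ over a dense
set of geodesics vanish (Lemma \ref{approx}). In the alternating sum
over the sides of an ideal polygon the divergences cancel, so this sum
vanishes for \emph{every} polygon (Theorem \ref{polygon}). The lattice
has now disappeared from the problem. Averaging over rotations
replaces $f$ by its value at the center of the ball, and one beta
integral shows that this value is zero (Proposition \ref{regular}).

Several ingredients are borrowed. Approximation of homoclinic orbits
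by periodic ones is a known device in Livshitz theory (\cite{P},
\cite{CL}). Our alternating sums are instances of the periodic cycle
functionals of A.~Katok and Kononenko \cite{KK}. For quadrilaterals
they are analogues of the cross ratios of Otal \cite{O}; compare
\cite{LW} \S7 for bounded differentials on the disc. Relative
Poincar\'e series are written as integrals of reproducing kernels in
\cite{BPU} and \cite{Bar}. What appears to be new is the use of
Ces\`aro means to remove the holonomy, and of the regular polygon to
replace the global analysis.

In \S\ref{forms} we fix the notation and prove one estimate, and in
\S\ref{periods} we derive the period formula. Ideal polygons are
treated in \S\ref{polygons}, and Theorem \ref{main} is proved in
\S\ref{vanishing}.

\section{Cusp forms and geodesics in homogeneous coordinates}
\label{forms}

\subsection{Definitions}\label{defs}
For $v,w\in\C^{n+1}$ let
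$\la v,w\ra=v_1\bar w_1+\dots+v_n\bar w_n-v_{n+1}\bar w_{n+1}$, and let
$|v|$ be the Euclidean norm. Put
\[
\cC=\{v\mid\la v,v\ra<0\},\qquad \Sigma=\{v\mid\la v,v\ra=-1\},\qquad
o=(0,\dots,0,1).
\]
A \emph{null vector} is a non-zero $X$ with $\la X,X\ra=0$; null lines
are the points of $\partial B^n$. Two linearly independent vectors of
the closure of $\cC$ are never orthogonal. The group $U(n,1)$ acts
transitively on $\Sigma$ and on the set of null vectors. In the
coordinates $v=e^{i\psi}(1-|z|^2)^{-1/2}(z,1)$, $z\in B^n$, its
invariant measure on $\Sigma$ is $dv=(1-|z|^2)^{-n-1}\,d\psi\,dV_E(z)$,
where $dV_E$ is the Euclidean volume.

Let $\cB$ be the space of holomorphic functions on $\cC$ which are
homogeneous of degree $-2N$ and for which
$\|f\|=\sup_\Sigma|f|<\infty$. The space of \emph{cusp forms} and its
inner product are
\[
S_{2N}(\G)=\{f\in\cB\mid f\circ\sigma=f\text{ for all }\sigma\in\G\},
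\qquad (f_1,f_2)=\int_{\G\backslash\Sigma}f_1\bar f_2\,dv .
\]
Restriction to the vectors $(z,1)$ turns $f\circ\sigma$ into the usual
$f|\sigma$ of weight $2N$, and $\|f\|$ into
$\sup|f(z)|(1-|z|^2)^N$. So this is the space considered in \cite{FK},
with a positive multiple of the Petersson product.

We take two standard facts about lattices for granted.
\begin{itemize}
\item[(A)] $\G$ contains a loxodromic element, and every $\G$-orbit in
$\partial B^n$ is dense. (The limit set of a lattice is the whole
sphere; see \cite{CG} and \cite{Kap} \S3.)
\item[(B)] $\dim S_{2N}(\G)<\infty$ (\cite{Ba} Ch.~11, \cite{Kn} \S1).
\end{itemize}

\subsection{Restriction to geodesics}
By a \emph{pair} $(X,Y)$ we always mean two null vectors with
$\la X,Y\ra=-\frac12$. Then $e^tX+e^{-t}Y$ lies in $\Sigma$, and as $t$
varies it describes a lift of the geodesic from $Y$ to $X$. For
$f\in\cB$ put
\[
f_{X,Y}(t)=f(e^tX+e^{-t}Y).
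\]
The other pairs with the same ordered endpoints are
$(cX,\bar c^{-1}Y)$, $c\in\C^*$, and we have
\begin{equation}\label{rescale}
f_{cX,\bar c^{-1}Y}(t)=(\bar c/c)^Nf_{X,Y}(t+\log|c|),\qquad
f_{Y,X}(t)=f_{X,Y}(-t).
\end{equation}

\begin{lemma}\label{holder}
There is a constant $C=C(n,N)$ such that for all $f\in\cB$ and
$u,u'\in\Sigma$,
\[
|f(u)-f(u')|\le C\|f\|\,|1+\la u,u'\ra|^{1/2}.
\]
\end{lemma}

\begin{proof}
By invariance we may take $u=o$. Write $u'=(z,d)$, so that
$|1+\la u,u'\ra|=|1-d|=:\ep$. If $\ep>\frac1{64}$, the claim is
trivial. Otherwise
$|u'-o|^2=|d|^2-1+\ep^2\le4\ep\le\frac1{16}$. On the ball
$|v-o|\le\frac12$ we have $\la v,v\ra\le-\frac14$, hence
$|f|\le4^N\|f\|$, and the Cauchy estimates give the result.
\end{proof}

If $(X,Y)$ and $(X,Y')$ are pairs, then
\[
\la e^tX+e^{-t}Y,\,e^tX+e^{-t}Y'\ra=-1+e^{-2t}\la Y,Y'\ra ,
\]
and therefore
\begin{equation}\label{decay}
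|f_{X,Y}(t)-f_{X,Y'}(t)|\le C\|f\|\,|\la Y,Y'\ra|^{1/2}e^{-t}.
\end{equation}
Consequently the integral
\[
D_f(X;Y,Y')=\int_0^\infty\bigl(f_{X,Y}(t)-f_{X,Y'}(t)\bigr)\,dt
\]
converges absolutely and is a continuous function of $(X,Y,Y')$.

\subsection{A beta integral}
Let $\nu\in\R$ and $a,b\in\C^*$ with $b/a\notin(-\infty,0]$. Then, with
the principal branch of the power,
\begin{equation}\label{beta}
\int_{-\infty}^\infty\frac{e^{i\nu t}\,dt}{(ae^t+be^{-t})^{2N}}
=\frac{\beta_\nu}{(ab)^N}\Bigl(\frac ba\Bigr)^{i\nu/2},\qquad
\beta_\nu=\tfrac12\mathrm B\bigl(N+\tfrac{i\nu}2,N-\tfrac{i\nu}2\bigr)>0 .
\end{equation}
For $b/a>0$ the substitution $x=ae^{2t}/b$ gives Euler's beta integral,
and the general case follows by analytic continuation in $b/a$.

\section{The period formula}\label{periods}

Let $\g\in\G$ be loxodromic, and normalize the vectors in (\ref{lox})
so that $(X,Y)$ is a pair. If $f\in S_{2N}(\G)$, then (\ref{rescale})
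with $c=\lm$ gives $f_{X,Y}(t+\ell)=e^{2Ni\theta}f_{X,Y}(t)$. Thus
$e^{-i\nu t}f_{X,Y}(t)$ is $\ell$-periodic, and we call
\[
P_\g(f)=\int_0^\ell e^{-i\nu t}f_{X,Y}(t)\,dt
\]
the \emph{period} of $f$ over $\g$. Another choice of the pair
multiplies $P_\g$ and $q_\g$ by non-zero constants.

\begin{theorem}\label{period}
The series $\Theta_\g$ converges absolutely and locally uniformly to an
element of $S_{2N}(\G)$. There is a constant $C_\g>0$ such that
$(f,\Theta_\g)=C_\g P_\g(f)$ for all $f\in S_{2N}(\G)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} For $u\in\Sigma$ and $f\in\cB$,
\begin{equation}\label{repro}
\int_\Sigma|\la v,u\ra|^{-2N}dv=c_1<\infty,\qquad
\int_\Sigma f(v)\,\overline{\la v,u\ra^{-2N}}\,dv=c_2f(u),
\end{equation}
where $c_1,c_2>0$ depend only on $n$ and $N$. Indeed, we may take
$u=o$. The integrals then become
\[
2\pi\int_{B^n}(1-|z|^2)^{N-n-1}dV_E,\qquad
2\pi\int_{B^n}f(z,1)(1-|z|^2)^{2N-n-1}dV_E,
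\]
and we use $N\ge n+1$ and the mean value property.

\textbf{Step 2.} Put $K_u(v)=\sum_{\sigma\in\G}\la\sigma v,u\ra^{-2N}$.
Let $U\subset\Sigma$ be a compact set of positive measure. By
compactness, $|\la v,u\ra|/|v|$ lies between two positive constants for
$v\in\Sigma$, $u\in U$. The translates of $U$ by $\G$ overlap with
bounded multiplicity. Hence for all $v\in\Sigma$
\[
\sum_{\sigma\in\G}\sup_{u\in U}|\la\sigma v,u\ra|^{-2N}
\le C\sum_{\sigma\in\G}\int_{\sigma^{-1}U}|\la v,u\ra|^{-2N}du\le C'c_1 ,
\]
with $C,C'$ independent of $v$. The same comparison, with the roles of
$u$ and $v$ exchanged, shows that the convergence is locally uniform in
$v$. So $K_u\in S_{2N}(\G)$, and $\|K_u\|$ is bounded for $u\in U$.
Since $\G$ acts freely on $\Sigma$ outside a set of measure zero,
unfolding and (\ref{repro}) give $(f,K_u)=c_2f(u)$ for
$f\in S_{2N}(\G)$.

\textbf{Step 3.} Let $u(t)=e^tX+e^{-t}Y$. From
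$\g^{-1}u(t)=e^{-i\theta}u(t-\ell)$ and (\ref{freq}) we get
\[
e^{i\nu t}\la\g v,u(t)\ra^{-2N}=e^{i\nu(t-\ell)}\la v,u(t-\ell)\ra^{-2N}.
\]
Grouping the terms of $K_{u(t)}$ into cosets of $\la\g\ra$, we obtain
\[
\int_0^\ell e^{i\nu t}K_{u(t)}(v)\,dt
=\sum_{\sigma\in\la\g\ra\backslash\G}\int_{-\infty}^\infty
\frac{e^{i\nu t}\,dt}{\la\sigma v,u(t)\ra^{2N}}
=\beta_\nu\Theta_\g(v).
\]
The last equality is (\ref{beta}) with $a=\la\sigma v,X\ra$ and
$b=\la\sigma v,Y\ra$. It applies because $a$, $b$ and
$ae^t+be^{-t}=\la\sigma v,u(t)\ra$ never vanish, and it fixes the
branch in (\ref{series}). All the assertions now follow from Step 2,
with $C_\g=c_2/\beta_\nu$.
\end{proof}

\section{From closed geodesics to ideal polygons}\label{polygons}

Throughout this section $f\in S_{2N}(\G)$ satisfies $P_\g(f)=0$ for all
loxodromic $\g\in\G$. Fix one loxodromic element $\g_0\in\G$, with pair
of eigenvectors $(\xi,\eta)$, and let $\lm,\ell,\nu$ refer to $\g_0$.
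By (A), each of the sets
\[
\Lambda^+=\C^*\cdot\G\xi,\qquad\Lambda^-=\C^*\cdot\G\eta
\]
is dense in the set of null vectors.

\subsection{Regularized integrals}

\begin{lemma}\label{cesaro}
For every pair $(X,Y)$ with $X\in\Lambda^+\cup\Lambda^-$ the limit
\[
R(X,Y)=\lim_{T\to\infty}\int_0^T\Bigl(1-\frac tT\Bigr)
e^{i\alpha t/T}f_{X,Y}(t)\,dt
\]
exists uniformly in $\alpha\in[-\pi,\pi]$ and does not depend on
$\alpha$. The function $R$ is $\G$-invariant, it satisfies
\begin{equation}\label{RD}
R(X,Y)-R(X,Y')=D_f(X;Y,Y'),
\end{equation}
and it is continuous on the set of pairs with $X$ in a fixed line.
\end{lemma}

\begin{proof}
The smooth periodic function $e^{-i\nu t}f_{\xi,\eta}(t)$ has mean zero,
so there is an absolutely convergent expansion
\[
f_{\xi,\eta}(t)=\sum_{k\ne0}c_ke^{i(\nu+2\pi k/\ell)t}.
\]
All its frequencies have modulus at least $\pi/\ell$. Hence
$f_{\xi,\eta}=H''$ with $H$ bounded on $\R$. Put
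$w(x)=(1-x)e^{i\alpha x}$. Two integrations by parts give, for fixed
$s$ and uniformly in $\alpha$,
\[
\int_0^Tw(t/T)H''(t+s)\,dt
=-H'(s)-\frac1T\int_0^Tw'(t/T)H'(t+s)\,dt=-H'(s)+O(1/T).
\]
Let $X=c\xi$. By (\ref{decay}), $f_{X,Y}$ differs from
$f_{c\xi,\bar c^{-1}\eta}$ by an integrable function on $[0,\infty)$.
So (\ref{rescale}) and dominated convergence show that the limit
exists, uniformly in $\alpha$, and equals
\[
R(c\xi,Y)=D_f(c\xi;Y,\bar c^{-1}\eta)-(\bar c/c)^NH'(\log|c|).
\]
This is continuous in $(c,Y)$ and implies (\ref{RD}). The case
$X\in\C^*\eta$ is the same, with $H(-t)$ in place of $H(t)$. The
general case follows since $f_{\sigma X,\sigma Y}=f_{X,Y}$ for
$\sigma\in\G$.
\end{proof}

\subsection{Homoclinic geodesics}
The next lemma says that the regularized integral of $f$ over a whole
geodesic from $\Lambda^-$ to $\Lambda^+$ is zero.

\begin{lemma}\label{approx}
If $(X,Y)$ is a pair with $X\in\Lambda^+$ and $Y\in\Lambda^-$, then
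$R(X,Y)+R(Y,X)=0$.
\end{lemma}

\begin{proof}
By $\G$-invariance we may assume that $X\in\C\xi$ and
$\delta Y\in\C\eta$ for some $\delta\in\G$. Put $\g_p=\g_0^p\delta$ and
$\ep=e^{-p\ell}$, and let $p\to\infty$. Since $\g_0$ is unitary on the
positive definite space $\{\xi,\eta\}^\perp$, we have
$\lm^{-p}\g_0^p=-2\la\,\cdot\,,\eta\ra\xi+O(\ep)$ and
$\bar\lm^{-p}\g_0^{-p}=-2\la\,\cdot\,,\xi\ra\eta+O(\ep)$. Hence, for
some constants $a,a'\ne0$,
\[
\lm^{-p}\g_p=a\la\,\cdot\,,Y\ra X+O(\ep),\qquad
\bar\lm^{-p}\g_p^{-1}=a'\la\,\cdot\,,X\ra Y+O(\ep).
\]
These two operators of rank one have $X$ and $Y$, respectively, as
eigenvectors with simple non-zero eigenvalues. A simple eigenvalue and
its eigenline depend smoothly on the matrix. So for large $p$ the
element $\g_p$ has eigenvectors
\[
X_p=X+O(\ep),\qquad Y_p=Y+O(\ep),
\]
whose eigenvalues have moduli comparable to $\ep^{-1}$ and $\ep$. Thus
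$X_p,Y_p$ are null and $\g_p$ is loxodromic. After multiplying $Y_p$
by a factor $1+O(\ep)$, we may assume that $(X_p,Y_p)$ is a pair. Write
the two moduli as $e^{T}$ and $e^{-T}$, so that $e^{-T}$ is comparable
to $\ep$. Applying $\g_p^{-1}$ to the first product below and $\g_p$ to
the second, we find
\begin{align*}
|\la X_p,X\ra|&=e^{-T}\ep\,|\la X_p,\delta^{-1}X\ra|=O(e^{-2T}),\\
|\la Y_p,Y\ra|&=e^{-T}\ep\,|\la Y_p,\delta Y\ra|=O(e^{-2T}).
\end{align*}
Therefore
$\la e^tX_p+e^{-t}Y_p,\,e^tX+e^{-t}Y\ra=-1+O(e^{-T}+e^{2|t|-2T})$, and
by Lemma \ref{holder}
\begin{equation}\label{close}
f_{X_p,Y_p}(t)-f_{X,Y}(t)=O(e^{-T/2}+e^{|t|-T}).
\end{equation}

Let $\nu_p$ be the frequency of $\g_p$. The function
$e^{-i\nu_pt}f_{X_p,Y_p}(t)$ is $T$-periodic, so
\[
0=P_{\g_p}(f)=\int_{-T}^T\Bigl(1-\frac{|t|}T\Bigr)
e^{-i\nu_pt}f_{X_p,Y_p}(t)\,dt .
\]
By (\ref{close}), replacing $f_{X_p,Y_p}$ by $f_{X,Y}$ changes this
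integral by $O(Te^{-T/2}+1/T)$. Since $|\nu_pT|\le\pi$, Lemma
\ref{cesaro} shows that the parts of the new integral over $[0,T]$ and
$[-T,0]$ tend to $R(X,Y)$ and $R(Y,X)$.
\end{proof}

\subsection{Alternating sums}

\begin{definition}
An \emph{ideal polygon} is a sequence $\Pi=(X_j)_{j\in\Z/m\Z}$, with
$m$ even, such that each $(X_j,X_{j+1})$ is a pair. For $h\in\cB$ put
\[
W_h(\Pi)=\sum_{j=0}^{m-1}(-1)^jD_h(X_j;X_{j+1},X_{j-1}).
\]
\end{definition}

Regrouping the terms by sides, we see from (\ref{rescale}) that
\begin{equation}\label{sides}
W_h(\Pi)=\lim_{T\to\infty}\sum_{j=0}^{m-1}(-1)^j
\int_{-T}^Th_{X_j,X_{j+1}}(t)\,dt .
\end{equation}

\begin{theorem}\label{polygon}
If all periods of $f\in S_{2N}(\G)$ vanish, then $W_f(\Pi)=0$ for every
ideal polygon $\Pi$.
\end{theorem}

\begin{proof}
The sum $W_f(\Pi)$ is continuous in $\Pi$. Moving $\Pi$ by elements of
$U(n,1)$ close to the identity, we may therefore assume that
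$X_0\in\Lambda^+$. Put $Z_0=Z_m=X_0$. For $0<j<m$ choose $Z_j$ close to
$X_j$, in $\Lambda^+$ for even $j$ and in $\Lambda^-$ for odd $j$. Now
multiply $Z_1,\dots,Z_m$, in this order, by scalars close to $1$ so
that each $(Z_{j-1},Z_j)$ becomes a pair.

Let $R_j=R(Z_j,Z_{j+1})$. Lemma \ref{approx} gives
$R(Z_j,Z_{j-1})=-R_{j-1}$, and then (\ref{RD}) gives
$D_f(Z_j;Z_{j+1},Z_{j-1})=R_j+R_{j-1}$. Hence
\[
\sum_{j=1}^{m-1}(-1)^jD_f(Z_j;Z_{j+1},Z_{j-1})=-R_{m-1}-R_0
=R(Z_m,Z_{m-1})-R(Z_0,Z_1).
\]
Let $Z_j\to X_j$ for all $j$. The vectors $Z_0$ and $Z_m$ stay in the
line $\C X_0$, so by Lemma \ref{cesaro} the right side tends to
\[
R(X_0,X_{m-1})-R(X_0,X_1)=-D_f(X_0;X_1,X_{m-1}).
\]
The left side tends to the sum of the other terms of $W_f(\Pi)$.
\end{proof}

\section{The vanishing result}\label{vanishing}

\subsection{A regular polygon}
Since $N\ge2$, we may put $\omega=e^{\pi i/(2N)}$,
$r=(4\cos\frac\pi{2N})^{-1/2}$ and
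\[
X_j=r\bigl((-\bar\omega)^j,0,\dots,0,\omega^j\bigr),\qquad j\in\Z/4N\Z .
\]
These vectors are null, and
$\la X_j,X_{j+1}\ra=-r^2(\omega+\bar\omega)=-\frac12$. So they form an
ideal polygon $\Pi_0$. Let $k_\psi\in U(n,1)$ be the rotation which
multiplies the first $n$ coordinates by $e^{i\psi}$.

\begin{prop}\label{regular}
For every $h\in\cB$,
\[
\frac1{2\pi}\int_0^{2\pi}W_h(k_\psi\Pi_0)\,d\psi
=\frac{4N\beta_0}{(r^2\omega)^N}\,h(o).
\]
\end{prop}

\begin{proof}
By the mean value property and homogeneity,
\[
\frac1{2\pi}\int_0^{2\pi}h(k_\psi v)\,d\psi=h(0,\dots,0,v_{n+1})
=h(o)\,\phi(v),\qquad \phi(v)=v_{n+1}^{-2N}.
\]
The estimate (\ref{decay}) allows us to interchange the integrations in
$\psi$ and $t$, so the left side of the assertion is
$h(o)W_\phi(\Pi_0)$. By (\ref{beta}) and $\omega^{2N}=-1$,
\[
\int_{-\infty}^\infty\phi_{X_j,X_{j+1}}(t)\,dt
=\frac{\beta_0}{(r^2\omega^{2j+1})^N}
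=(-1)^j\frac{\beta_0}{(r^2\omega)^N}.
\]
Thus all $4N$ terms of (\ref{sides}) tend to
$\beta_0(r^2\omega)^{-N}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By (B) it is enough to show that a form $f\in S_{2N}(\G)$ orthogonal to
all $\Theta_\g$ is zero. Its periods vanish by Theorem \ref{period}. By
Theorem \ref{polygon},
\[
W_{f\circ g}(k_\psi\Pi_0)=W_f(gk_\psi\Pi_0)=0
\]
for all $g\in U(n,1)$ and all $\psi$. Proposition \ref{regular},
applied to $h=f\circ g$, gives $f(go)=0$. Hence $f$ vanishes on
$\Sigma$, and $f=0$. \qed

\begin{remarks}
1. Given $L>0$, we may replace $\g_0$ by a power, and then only
elements with $\ell>L$, hence with $|\nu|<\pi/L$, occur in the proof.
If $\g=\g_1^k$ with $k\ge1$, the Fourier expansion of $f_{X,Y}$ shows
that either $P_\g=0$, or $\g$ and $\g_1$ have the same frequency and
$P_\g=kP_{\g_1}$. So for any $\ep>0$ the series $\Theta_\g$ with $\g$
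primitive and $|\nu|<\ep$ already span $S_{2N}(\G)$. For ordinary cusp
forms of our weights this contains the theorem of \cite{Kn}, which uses
all admissible frequencies in $(-\ep,\ep)$.

2. In Theorem \ref{polygon} and Proposition \ref{regular} we used only
(A) and $N\ge2$. Under these hypotheses a $\G$-invariant element of
$\cB$ is determined by its periods, whether or not $\G$ has finite
covolume.
\end{remarks}

\end{document}
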